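\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\bc}{\mathbb C}
\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\rro}{\boldsymbol{\rho}}
\newcommand{\D}{\mathrm D}
\newcommand{\cD}{\overline{\mathrm D}}
\newcommand{\T}{\mathrm T}
\newcommand{\J}{\mathbf J}
\newcommand{\sg}{\operatorname{sign}_\Omega}

\theoremstyle{plain}
\newtheorem{sthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\begin{document}

\title[The signature formula without index theory]{The signature formula for flat unitary bundles over surfaces, without index theory}
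\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Pansu and Wan expressed the signature of a flat $\mathrm U(p,q)$-bundle over a surface with boundary through the Toledo invariant and a rho invariant of the boundary holonomies. Their proof rests on the Atiyah-Patodi-Singer index theorem. We give a short proof by linear algebra and cutting, valid for all holonomies. On a pair of pants, the Cayley transform deforms a generic representation to a diagonal one, and multiplication by scalars makes every representation generic. A separate computation on the circle identifies our explicit boundary term with the analytically defined rho invariant.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Motivation}

A flat bundle with a parallel Hermitian form over a compact oriented surface has an intersection form, hence a signature. For closed surfaces, G.~Lusztig \cite{Lus} and W.~Meyer \cite{Meyer0} showed that this integer is a characteristic number. M.~Atiyah \cite{Atiyah} allowed a boundary and determined its contribution for semi-simple holonomies. I.~Kim, P.~Pansu and X.~Wan \cite{KPW} settled the general case. In their formula the characteristic number becomes the Toledo invariant of M.~Burger, A.~Iozzi and A.~Wienhard \cite{BIW}, and each boundary circle contributes a class function of its holonomy, the rho invariant. See \cite{KPW2} for a recent application.

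The proof in \cite{KPW} uses $\mathrm L^2$ Hodge theory on a cylindrical completion, the index theorem of \cite{APS1}, a local index computation, a count of extended solutions, and a comparison of bounded cohomology with compactly supported forms. Our purpose is to show that none of these is needed.

\subsection{Main result}

Let $E\neq0$ be a finite dimensional complex vector space with a non-degenerate Hermitian form $\Omega$ of signature $(p,q)$, linear in the first variable, and let $G=\mathrm U(E,\Omega)$. For endomorphisms of $E$, \emph{self-adjoint} always refers to $\Omega$. If $X$ is self-adjoint, $\sg(X)$ denotes the signature of the possibly degenerate Hermitian form $\Omega(X\cdot,\cdot)$.

Given $L\in G$, let $E_\lambda$ be its generalized eigenspaces. Write $L|_{E_1}=e^{iN_1}$ with $N_1$ nilpotent and self-adjoint, and define
\begin{equation}\label{defrho}
\rro(L)=\sum_{0<\theta<2\pi}\Big(1-\frac\theta\pi\Big)\op{sign}\big(\Omega|_{E_{e^{i\theta}}}\big)+\sg(N_1).
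\end{equation}
This is a real-valued class function on $G$. It is discontinuous at the identity, already on diagonal matrices.

\begin{sthm}\label{main}
Let $\mc E$ be the flat bundle with holonomy $\phi:\pi_1(\Sigma)\to\mathrm U(E,\Omega)$ over a compact oriented surface $\Sigma$. Then
\[
\op{sign}(\mc E,\Omega)=-2\T(\Sigma,\phi)+\sum_{c}\rro(\phi(c)),
\]
where $c$ runs over the oriented components of $\partial\Sigma$.
\end{sthm}

In \cite{KPW}, the rho invariant is defined as the sum of an integral $\iota(L,\J,W)$ and the eta invariant of an operator $A_\J$ on the circle. The definitions are recalled in Section \ref{Eta}. They play no role in the proof of Theorem \ref{main}, but they lead to the same function.

\begin{sthm}\label{eta}
For every $L\in G$ and all choices of $\J$ and $W$,
\[
\iota(L,\J,W)+\eta(A_\J)=\rro(L).
\]
\end{sthm}

Theorems \ref{main} and \ref{eta} together give \cite[Theorem 1]{KPW} in full. The list of values in \cite[Theorem 2]{KPW} is read off from \eqref{defrho}, see Subsection \ref{types}. The boundary may be empty, so the closed case is reproved as well.

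\medskip

Here is the idea. The difference $\Delta$ between the two sides of Theorem \ref{main} is unchanged by cutting, so we may work on a pair of pants with holonomies $A$, $B$, $(AB)^{-1}$. As long as none of them has the eigenvalue $1$, $\Delta$ is locally constant. This condition on $AB$ says that the sum of the Cayley transforms of $A$ and $B$ is invertible. Diagonalizing one Hermitian form therefore deforms $(A,B)$ to a pair of diagonal matrices, where $\Delta=0$ by inspection. Finally, $\Delta$ does not change when $A$ and $B$ are multiplied by a generic scalar, and this removes the eigenvalue $1$.

\subsection{Final remarks}

Several ingredients are classical, and are proved below only to keep the text complete. Additivity of the signature is due to Novikov. The reduction to pairs of pants and an explicit form computing their signature are due to Meyer \cite{Meyer}, see \cite{CC} for the unitary version. The description of the K\"ahler cocycle by an automorphy factor goes back to \cite{GW,DT}, and its homogenization to J.~Barge and \'E.~Ghys \cite{BG}. Proposition \ref{toledo} is contained in \cite{BIW}. Expressions of the shape \eqref{defrho} occur in the work of W.~Neumann \cite{Neu} and A.~N\'emethi \cite{Nem} on isometric structures. Meyer's class on $\mathrm U(p,q)$ is also compared with the Toledo class in \cite[Appendix A]{DM}.

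The closest precedents for Section \ref{Proof} are two results on sums of Cayley transforms. M.~de Gosson, S.~de Gosson and P.~Piccione \cite{GGP} use H\"ormander's index to show that the signature of such a sum measures the non-additivity of the Conley-Zehnder index. The function $\mu$ of Section \ref{Rho} is a unitary analogue of that index, and Lemma \ref{log} corresponds to its normalization in \cite{SZ}. H.~Negami \cite{Neg} proves the matrix identity behind Lemma \ref{generic} for positive definite $\Omega$, by translating a Cayley transform and counting eigenvalue crossings. The deformation used here meets no crossing, and works for indefinite forms. We do not use any theory of Maslov indices.

Beyond the definitions, Theorem \ref{main} needs only linear algebra and textbook topology (Stokes, Poincar\'e duality, Brouwer). Theorem \ref{eta} needs one analytic fact, the standard variation formula \eqref{variation} for eta invariants on the circle.

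\subsection{Organization of the paper}

Sections \ref{Sig}, \ref{Tol} and \ref{Rho} treat the three terms of the formula in turn. Theorem \ref{main} is proved in Section \ref{Proof}, and Theorem \ref{eta} in Section \ref{Eta}.

\section{The signature of a pair of pants}\label{Sig}

In this section, we check that the signature is unchanged by cutting, and we compute it on a pair of pants.

We take $E=\bc^{p+q}$ and $\Omega(u,v)=v^*Iu$, where $I=\op{diag}(1_p,-1_q)$. As in \cite[Section 1]{KPW}, $\phi(c)$ is the parallel transport along $c$. Accordingly, paths are composed from right to left. Surfaces carrying flat bundles are allowed to be disconnected.

\subsection{Definition and additivity}

Consider closed $\mc E$-valued $1$-forms with compact support in the interior of $\Sigma$. Their classes fill the image $\widehat{\mathrm H}^1$ of $\mathrm H^1(\Sigma,\partial\Sigma;\mc E)$ in $\mathrm H^1(\Sigma;\mc E)$. By Poincar\'e duality,
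\[
iQ(a,a')=i\int_\Sigma\Omega(a\wedge a')
\]
induces a non-degenerate Hermitian form on $\widehat{\mathrm H}^1$. Its signature is $\op{sign}(\mc E,\Omega)$. Note that pulling a form back by a surjective linear map preserves its signature.

\begin{lemma}[Novikov]\label{novikov}
Cutting $\Sigma$ along a finite union $\Gamma$ of disjoint interior circles does not change $\op{sign}(\mc E,\Omega)$.
\end{lemma}

\begin{proof}
On a tubular neighborhood of $\Gamma$, let $\chi$ be a smooth function stepping from $0$ to $1$ across $\Gamma$. The classes of the forms $d\chi\otimes v$, with $v$ a flat section over this neighborhood, make up an isotropic subspace $\Lambda\subset\widehat{\mathrm H}^1$. A class $[a]$ lies in $\Lambda^\perp$ if and only if $\int_\Gamma\Omega(v,a)=0$ for all $v$. By duality on $\Gamma$, this means that $a|_\Gamma$ is exact, that is, $a$ can be chosen to vanish near $\Gamma$. So the signature of the cut surface is that of $\Lambda^\perp$. This equals the signature of $\widehat{\mathrm H}^1$, because $\Lambda$ is isotropic.
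\end{proof}

\subsection{The Cayley transform}

Call $L\in G$ \emph{regular} if $1$ is not an eigenvalue of $L$. The Cayley transform
\[
C(L)=i(L+1)(L-1)^{-1}=i+2i(L-1)^{-1}
\]
is a homeomorphism from the regular elements onto the self-adjoint endomorphisms without eigenvalues $\pm i$. Its inverse is $X\mapsto(X+i)(X-i)^{-1}$. We have $C(e^{i\theta})=\cot(\theta/2)$ and $C(L^{-1})=-C(L)$. Hence, for regular $A$ and $B$,
\begin{equation}\label{sum}
\begin{split}
\frac{C(A)+C(B)}{2i}&=(A-1)^{-1}-(B^{-1}-1)^{-1}\\
&=(A-1)^{-1}(B^{-1}-A)(B^{-1}-1)^{-1}.
\end{split}
\end{equation}
In particular, $C(A)+C(B)$ is invertible if and only if $AB$ is regular.

Let $P(A,B)$ denote the pair of pants with the flat bundle whose holonomies along the standard oriented boundary loops are $A$, $B$ and $(AB)^{-1}$.

\begin{lemma}\label{pants}
If $A$ and $B$ are regular, the signature of $P(A,B)$ is $\sg(C(A)+C(B))$.
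\end{lemma}

\begin{proof}
An arc $\delta$ with endpoints on the third boundary circle divides the surface into two annuli $P_1$ and $P_2$, containing the first and the second boundary circle respectively. Orient $\delta$ as part of $\partial P_1$, say from $x$ to $y$, and trivialize $\mc E$ near $\delta$ by flat sections. The third circle consists of an arc in $P_1$ from $y$ to $x$, with parallel transport $A^{-1}$, and an arc in $P_2$ from $x$ to $y$, with parallel transport $B^{-1}$.

Let $a$ be a closed form vanishing near the boundary. Since $P_j$ retracts onto the $j$-th boundary circle, $a=df_j$ on $P_j$ for some section $f_j$. The $f_j$ are flat along the two arcs above, so $f_1(y)=Af_1(x)$ and $f_2(y)=B^{-1}f_2(x)$. Thus
\[
u:=\int_\delta a=(A-1)f_1(x)=(B^{-1}-1)f_2(x).
\]
Along $\delta$, the difference $f_1-f_2$ is a constant $w$, and $w=\frac1{2i}(C(A)+C(B))u$ by \eqref{sum}. Stokes' theorem on $P_1$ and $P_2$ gives
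\[
iQ(a,a)=i\int_\delta\Omega(f_1-f_2,a)=\tfrac12\,\Omega\big((C(A)+C(B))u,u\big).
\]

It remains to see that every $u\in E$ occurs. Near $\delta$, choose $f_1$ equal to $(A-1)^{-1}u$ near $x$ and to $A(A-1)^{-1}u$ near $y$, and put $f_2=f_1-w$, with $w$ given by the formula above. Each $f_j$ extends to a section over $P_j$ which is flat near the boundary of the pair of pants. The forms $df_j$ fit together into the required $a$.
\end{proof}

\section{Rotation numbers and Toledo invariants}\label{Tol}

In this section, we prove the corresponding two statements for the Toledo invariant, starting from its definition.

\subsection{The rotation number}

The symmetric space of $G$ is the domain $\D$ of complex $p\times q$ matrices $Z$ with $1-Z^*Z>0$. It is a point if $pq=0$. Sending $Z$ to its graph $\{(Zv,v):v\in\bc^q\}$ identifies $\cD$ with the set of $q$-dimensional subspaces on which $\Omega\leq0$. In block notation, the action of $g\in G$ is $gZ=(g_{11}Z+g_{12})(g_{21}Z+g_{22})^{-1}$. By Brouwer's theorem, $g$ fixes some $W\in\cD$. Then $g_{21}W+g_{22}$ is the matrix of $g$ on the graph of $W$.

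Let $\wt G$ be the universal cover of $G$. On $\wt G\times\cD$, let
\[
\tau(g,Z)=\frac1\pi\big(\arg\det g-2\arg\det(g_{21}Z+g_{22})\big),
\]
where the arguments are continuous and vanish at $g=1$. Put $\tau_0(g)=\tau(g,0)$. Then
\begin{equation}\label{tau}
\tau(gh,Z)=\tau(g,hZ)+\tau(h,Z),\qquad|\tau(g,Z)-\tau_0(g)|\leq q.
\end{equation}
The identity is clear modulo $2$, and holds exactly by connectedness. For the inequality, $g_{22}g_{22}^*-g_{21}g_{21}^*=1$ gives $\|g_{22}^{-1}g_{21}\|<1$. So the $q$ eigenvalues of $1+g_{22}^{-1}g_{21}Z$ stay in the right half-plane.

Define the \emph{rotation number} of $g\in\wt G$ by
\[
R(g)=\tau(g,W),\qquad\text{where }gW=W.
\]
By \eqref{tau}, $|\tau(g,W)-\tau_0(g^k)/k|\leq q/k$ for $k\geq1$. Hence $R(g)$ does not depend on $W$, and $R$ is continuous. Also by \eqref{tau}, $R$ is a class function, and it is a homomorphism on the stabilizer of each point of $\cD$. If $\zeta$ lies in the kernel of $\wt G\to G$, then $\tau(\zeta,\cdot)$ is a constant even integer. Therefore $R-\tau_0$ descends to a bounded function on $G$, and
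\[
e(A,B)=R(\wt A)+R(\wt B)-R(\wt A\wt B)
\]
does not depend on the lifts $\wt A,\wt B$ of $A,B\in G$. It vanishes if $A$ and $B$ have a common fixed point in $\cD$.

\subsection{Relation to the Toledo invariant}

With $d^c=-i(\partial-\bar\partial)$, the K\"ahler form of $\D$, normalized as in \cite{KPW}, is $\omega=d\alpha_0$, where
\[
\alpha_0=-d^c\log\det(1-Z^*Z)=2\op{Im}\op{tr}\big((1-Z^*Z)^{-1}Z^*dZ\big).
\]
Up to the action of $\mathrm U(p)\times\mathrm U(q)$, a geodesic through $0$ consists of real matrices, so $\alpha_0$ vanishes along it. Replacing $Z$ by $gZ$ divides $\det(1-Z^*Z)$ by $|\det(g_{21}Z+g_{22})|^2$, so $g^*\alpha_0=\alpha_0-\pi\,d\tau(g,\cdot)$. For the geodesic triangle with vertices $0,g0,gh0$, Stokes' theorem and \eqref{tau} now give
\begin{equation}\label{area}
\frac1\pi\int_{\triangle(0,g0,gh0)}\omega=\frac1\pi\int_{[0,h0]}g^*\alpha_0=\tau_0(g)+\tau_0(h)-\tau_0(gh).
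\end{equation}

We recall the definition of $\T(\Sigma,\phi)$ from \cite[Section 1.1]{BIW}, in terms of singular cochains. Choose a frame, that is, an isometry $E\to\mc E_x$, at each $x\in\Sigma$. No continuity is required. Every path $\gamma$ then has a parallel transport $\op{hol}(\gamma)\in G$. For a singular $2$-simplex $\sigma$ with edges $\sigma_{jk}$, put $h=\op{hol}(\sigma_{01})$, $g=\op{hol}(\sigma_{12})$ and
\[
\kappa(\sigma)=\frac1{2\pi}\int_{\triangle(gh0,g0,0)}\omega.
\]
The three points are the origins over the vertices of $\sigma$, read in the frame of the last vertex. For any choice of frames, the cocycle $\kappa$ represents the pull-back of the bounded K\"ahler class in $\mathrm H^2_b(\Sigma;\br)\cong\mathrm H^2_b(\Sigma,\partial\Sigma;\br)$. The Toledo invariant $\T(\Sigma,\phi)$ is the value on $[\Sigma,\partial\Sigma]$ of any representative of this bounded class that vanishes on $\partial\Sigma$.

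\begin{prop}\label{toledo}
Cutting $\Sigma$ along a finite union $\Gamma$ of disjoint interior circles does not change $\T(\Sigma,\phi)$. For $P(A,B)$, one has $-2\T=e(A,B)$.
\end{prop}

\begin{proof}
Put $e_\phi(\sigma)=e(g,h)$, with $g,h$ as above. By \eqref{area}, $e_\phi+2\kappa$ is the coboundary of the bounded cochain $(R-\tau_0)\circ\op{hol}$. On each circle of $\partial\Sigma\cup\Gamma$, obtain all frames from a single one by parallel transport within the circle. The values of $\op{hol}$ on paths in this circle are then powers of one element, so $e_\phi$ vanishes there. Thus the same cocycle $e_\phi$ computes $-2\T$ before and after cutting.

For $P(A,B)$, lifts $\wt A$ and $\wt B$ define a lift of the flat principal $G$-bundle to a flat $\wt G$-bundle. Lift the frames too. Now $\op{hol}$ takes values in $\wt G$, and $e_\phi$ is the coboundary of $R\circ\op{hol}$. The latter cochain is a cocycle on the boundary, where $e_\phi=0$. Hence $-2\T$ is the sum of its values on the three boundary loops, namely $R(\wt A)+R(\wt B)-R(\wt A\wt B)$.
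\end{proof}

\section{The rho invariant}\label{Rho}

In this section, we show that $R+\rro$ is the signature of a logarithm, and we compare \eqref{defrho} with the values found in \cite{KPW}.

\subsection{Relation to the rotation number}

For $L\in G$, the spaces $E_\lambda$ and $E_{\lambda'}$ are orthogonal unless $\lambda\overline{\lambda'}=1$. So $\Omega$ is non-degenerate on $E_\lambda$ when $|\lambda|=1$. It is clear from \eqref{defrho} that $\rro$ is additive under orthogonal direct sums and that $\rro(L^{-1})=-\rro(L)$. For a lift $\wt L$ of $L$, put
\[
\mu(\wt L)=R(\wt L)+\rro(L).
\]
Let $\op{Exp}$ denote the exponential map of $\wt G$.

\begin{lemma}\label{log}
Every $L\in G$ can be written $e^{iN}$, where $N$ is self-adjoint and its real eigenvalues lie in $(-2\pi,2\pi)$. Locally, $N$ can be chosen to depend continuously on $L$. For every such $N$,
\[
\mu(\op{Exp}(iN))=\sg(N).
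\]
\end{lemma}

\begin{proof}
Choose $\theta_0\in(0,2\pi)$ such that the ray of argument $\theta_0$ misses the spectrum of $L$. Let $\log$ be the branch with arguments in $(\theta_0-2\pi,\theta_0)$. Since $\log(1/\bar\lambda)=-\overline{\log\lambda}$, the endomorphism $N=-i\log L$ is self-adjoint. The same branch serves in a neighborhood of $L$.

Now let $N$ be as in the statement. Let $F_\theta$, $\theta\in\br$, be its generalized eigenspaces for real eigenvalues, and let $F_\pm$ be the sum of those for eigenvalues with $\pm\op{Im}\lambda>0$. Then $E$ is the orthogonal sum of $F_+\oplus F_-$ and the $F_\theta$. The spaces $F_+$ and $F_-$ are isotropic, and the spectra of $N$ on them are complex conjugate. Let $(p_\theta,q_\theta)$ be the signature of $F_\theta$.

Fix $t\in\br$. In each $F_\theta$, choose a $q_\theta$-dimensional $e^{itN}$-invariant subspace on which $\Omega\leq0$. The sum of these and $F_+$ is the graph of a fixed point of $e^{itN}$. Computing $R$ at this point, the contributions of $F_\pm$ cancel, and we get
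\[
R(\op{Exp}(itN))=\frac t\pi\sum_\theta\theta\,(p_\theta-q_\theta)
\]
modulo $2$. By continuity in $t$, this holds exactly. Take $t=1$ and compare $R+\rro$ with $\sg(N)$, one summand at a time.
\begin{itemize}
\item $F_+\oplus F_-$ contributes $0$ to both, as $F_\pm$ are isotropic for $\Omega(N\cdot,\cdot)$.
\item $F_0$ contributes $\sg(N|_{F_0})$ to both.
\item For $\theta\neq0$, $F_\theta$ contributes $(\op{sgn}\theta-\theta/\pi)(p_\theta-q_\theta)$ to $\rro$, hence $\op{sgn}(\theta)(p_\theta-q_\theta)$ to $R+\rro$. This is $\sg(N|_{F_\theta})$, since the segment from $N|_{F_\theta}$ to the scalar $\theta$ consists of invertible self-adjoint maps.\qedhere
\end{itemize}
\end{proof}

\begin{cor}\label{locconst}
The function $\mu$ is locally constant on the set of lifts of regular elements.
\end{cor}

\begin{proof}
Locally, $\wt L=\zeta\op{Exp}(iN)$, with $\zeta$ a fixed element of the kernel of $\wt G\to G$ and $N$ continuous in $L$. Then $\mu(\wt L)=R(\zeta)+\sg(N)$, and $N$ is invertible when $L$ is regular.
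\end{proof}

\subsection{Values on the three types}\label{types}

This subsection is not used in the sequel. It recovers the description of $\rro$ in \cite[Theorem 2]{KPW}.

Grouping the $E_\lambda$ according to whether $|\lambda|\neq1$, $|\lambda|=1\neq\lambda$ or $\lambda=1$ splits $L$ canonically into three orthogonal summands, and $\rro$ is additive. It vanishes on the first summand. On the second, write the semi-simple part of $L$ as $\exp(2\pi iB)$, with the spectrum of $B$ in $(0,1)$. Then \eqref{defrho} reads $\op{sign}(\Omega)-2\sum_j\Omega(Be_j,e_j)$, for any $\Omega$-orthonormal basis $(e_j)$ of eigenvectors of $B$.

On the third summand, $L=e^{iN}$ with $N$ nilpotent. Let $n\geq1$ be minimal with $N^n=0$, and pick $v$ such that the real number $c=\Omega(N^{n-1}v,v)$ is nonzero. The Gram matrix of $v,Nv,\dots,N^{n-1}v$ is anti-triangular with $c$ on the antidiagonal. So these vectors span a non-degenerate Jordan block, and by induction the summand is an orthogonal sum of such blocks.

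On this block, the kernel of $\Omega(N\cdot,\cdot)$ is spanned by $N^{n-1}v$. Its matrix on $v,\dots,N^{n-2}v$ is again anti-triangular with $c$ on the antidiagonal. Shrinking the other entries to $0$ keeps it invertible. Hence $\rro=0$ for $n$ odd and $\rro=\op{sgn}(c)$ for $n$ even. If $L=\exp(2\pi B)$ with $B$ nilpotent, then $iB=-N/2\pi$. So for $n$ even, $\rro=-\op{sgn}\Omega((iB)^{n-1}v,v)$, as in \cite{KPW}.

\section{Proof of the signature formula}\label{Proof}

In this section, we prove Theorem \ref{main}, that is, the vanishing of
\[
\Delta=\op{sign}(\mc E,\Omega)+2\T(\Sigma,\phi)-\sum_c\rro(\phi(c)).
\]
Cutting along a circle creates two boundary components with inverse holonomies, whose rho invariants cancel. So it does not change $\Delta$, by Lemma \ref{novikov} and Proposition \ref{toledo}. Every surface can be cut into discs and pairs of pants, and all three terms vanish on a disc. It is therefore enough to show that the value $\Delta(A,B)$ on $P(A,B)$ is zero.

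\subsection{The regular case}

\begin{lemma}\label{generic}
If $A$, $B$ and $AB$ are regular, then $\Delta(A,B)=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{pants} and Proposition \ref{toledo},
\[
\Delta(A,B)=\sg(C(A)+C(B))-\mu(\wt A)-\mu(\wt B)+\mu(\wt A\wt B).
\]
By \eqref{sum} and Corollary \ref{locconst}, this is locally constant on the set of pairs under consideration. In the coordinates $X=C(A)$, $Y=C(B)$, this set is
\[
\mc U=\{(X,Y)\text{ self-adjoint}:\ X+Y,\ X\pm i,\ Y\pm i\text{ are invertible}\}.
\]

We join $(X,Y)$ to a diagonal pair within $\mc U$. Hermitian forms can be diagonalized and $\mathrm{GL}(E)$ is connected. So there is a path $(S_r)_{0\leq r\leq1}$ of invertible self-adjoint maps with $S_0=X+Y$ and $S_1$ diagonal. For small $\epsilon>0$, the path
\[
r\mapsto\epsilon\big((1-r)X,\ S_r-(1-r)X\big)
\]
lies in $\mc U$, since both components have norm less than $1$. It joins $(\epsilon X,\epsilon Y)$ to $(0,\epsilon S_1)$. Next, $(sX+t,sY-t)$ lies in $\mc U$ for all but finitely many points $(s,t)$ of the half-plane $s>0$, $t\in\br$, because each eigenvalue of $X$ or $Y$ excludes at most one point. A path from $(1,0)$ to $(\epsilon,0)$ avoiding these points joins $(X,Y)$ to $(\epsilon X,\epsilon Y)$.

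We may thus assume that $A=-1$ and that $B$ is diagonal. Then $e(A,B)=0$, and the other terms of $\Delta$ are sums over the coordinate lines. On a line where $B=e^{i\theta}$, with $\theta\in(0,2\pi)$ and $\theta\neq\pi$, the required identity is, up to the sign of $\Omega$,
\[
\op{sgn}\cot\frac\theta2=\Big(1-\frac\theta\pi\Big)-\Big(1-\frac{\theta\pm\pi}\pi\Big),
\]
with $+$ for $\theta<\pi$ and $-$ for $\theta>\pi$. Both sides equal $\pm1$.
\end{proof}

\subsection{The case of a scalar holonomy}

\begin{lemma}\label{scalar}
If one boundary holonomy of a pair of pants is a scalar $z\neq1$ and another one is regular, then $\Delta=0$.
\end{lemma}

\begin{proof}
Label the boundary circles so that the surface is $P(A,z)$ with $A$ regular, and put $L=zA$. Since $z$ acts trivially on $\cD$, we have $e(A,z)=0$, and
\[
\Delta(A,z)=\sg(C(A)+C(z))-\rro(A)-\rro(z)+\rro(L).
\]
This expression is additive under orthogonal sums. Split $E=E_1\oplus E_1^\perp$, where $E_1$ is the generalized $1$-eigenspace of $L$. Lemma \ref{generic} applies on $E_1^\perp$. So we may assume that $L=e^{iN}$ with $N$ nilpotent. Then $\rro(A)=-\rro(z)$ and $\rro(L)=\sg(N)$, by \eqref{defrho}. Writing $z=e^{i\theta}$, we have
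\[
C(A)+C(z)=\cot\frac\theta2-\cot\frac{\theta-N}2=-N\,k(N)^2
\]
for a real power series $k$ with $k(0)\neq0$, because $\cot$ has negative derivative. As $k(N)$ is invertible and self-adjoint, $\sg(C(A)+C(z))=-\sg(N)$.
\end{proof}

\subsection{The general case}

A sphere with four holes can be cut into two pairs of pants in two ways, which gives
\[
\Delta(g_1,g_2)+\Delta(g_1g_2,g_3)=\Delta(g_1,g_2g_3)+\Delta(g_2,g_3).
\]
Given $A,B\in G$, choose a unit scalar $z\neq1$ such that $zA$, $zB$, $zAB$ and $z^2AB$ are regular. Only finitely many $z$ are excluded. Apply the identity to the triples $(A,B,z)$ and $(z,A,zB)$. The terms $\Delta(AB,z)$, $\Delta(B,z)$, $\Delta(z,A)$ and $\Delta(z,zAB)$ vanish by Lemma \ref{scalar}. What remains is
\[
\Delta(A,B)=\Delta(A,zB)=\Delta(zA,zB),
\]
and the last term is zero by Lemma \ref{generic}. This proves Theorem \ref{main}.\qed

\begin{rem}
In particular, $P(A,B)$ has signature $\mu(\wt A)+\mu(\wt B)-\mu(\wt A\wt B)$ for all $A,B\in G$. This is the relation from which Atiyah's section is obtained in \cite[Section 5]{KPW}.
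\end{rem}

\section{Eta invariants over a circle}\label{Eta}

In this section, we prove Theorem \ref{eta}. A moving frame turns $A_\J$ into an operator on periodic functions. For a frame of the form $e^{-ixN/2\pi}$, this operator has constant coefficients, and Lemma \ref{log} applies.

\subsection{The analytic definition}

We recall the setting of \cite[Sections 1, 3.2 and 4.1]{KPW}. The complex structures compatible with $\Omega$ are the maps $g(iI)g^{-1}$, $g\in G$. Such a map is identified with the point $g0\in\D$. Let $L\in G$, and let $\J(x)$, $x\in\br$, be a smooth family of compatible complex structures with $\J(x+2\pi)=L^{-1}\J(x)L$. Denote by $Z(x)$ the corresponding path in $\D$.

The operator $A_\J=\J\frac d{dx}$ acts on maps $s:\br\to E$ with $s(x+2\pi)=L^{-1}s(x)$. It is self-adjoint for the inner product $\int_0^{2\pi}i\Omega(\cdot,\J\cdot)\,dx$. Its eta invariant $\eta(A_\J)$ is the value at $\nu=0$ of the meromorphic continuation of $\sum\op{sgn}(\lambda)|\lambda|^{-\nu}$, summed over the nonzero eigenvalues. For a fixed point $W\in\cD$ of $L$, one sets
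\begin{gather*}
\alpha_W=d^c\log\frac{|\det(1-W^*Z)|^2}{\det(1-Z^*Z)}=\alpha_0+2\,d\arg\det(1-W^*Z),\\
\iota(L,\J,W)=-\frac1\pi\int_{Z|_{[0,2\pi]}}\alpha_W.
\end{gather*}

Write $L=e^{iN}$ as in Lemma \ref{log}, and put $\wt L=\op{Exp}(iN)$ and $g_0(x)=e^{-ixN/2\pi}$. Since $\D$ is contractible, there is a smooth equivariant homotopy $\J_t$ from $g_0(iI)g_0^{-1}$ to $\J$. By homotopy lifting, $\J_t=g_t(iI)g_t^{-1}$ for a smooth family $g_t:\br\to G$ starting at $g_0$, with $g_t(x+2\pi)=L^{-1}g_t(x)$. Lift this family to $\wt G$. By continuity in $t$, the lift satisfies $g_t(x+2\pi)=\wt L^{-1}g_t(x)$. Conjugation by $g_t$ turns $A_{\J_t}$ into the operator $A_{V_t}$ on $2\pi$-periodic functions, where
\[
A_V=iI\frac d{dx}+V,\qquad V_t=iIg_t^{-1}\frac{dg_t}{dx}.
\]
Each $V_t$ is periodic, and its values are Hermitian matrices in the usual sense.

\subsection{The integral term}

\begin{lemma}\label{iota}
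$\displaystyle\iota(L,\J,W)=\frac1\pi\int_0^{2\pi}\op{tr}V_1\,dx-R(\wt L)$.
\end{lemma}

\begin{proof}
Write $g=g_1$ and let $v$ be its lower right block. Its upper right block is then $Zv$, and $v^*(1-Z^*Z)v=1$. The lower blocks of $g^{-1}=Ig^*I$ are $-v^*Z^*$ and $v^*$. Hence, along the path,
\[
\pi\,d\tau(g^{-1},W)=-d\arg\det g+2\,d\arg\det v+2\,d\arg\det(1-W^*Z).
\]
The lower right block of $g^{-1}dg$ is $\xi=v^{-1}dv-v^*Z^*(dZ)v$. The traces of $\xi$ and $g^{-1}dg$ are purely imaginary, and $vv^*=(1-Z^*Z)^{-1}$. Therefore
\[
\op{tr}V_1\,dx=i\op{tr}(g^{-1}dg)-2i\op{tr}\xi=-d\arg\det g+2\,d\arg\det v-\alpha_0.
\]
Subtracting, we find $\alpha_W=\pi\,d\tau(g^{-1},W)-\op{tr}V_1\,dx$. Finally $g(2\pi)^{-1}=g(0)^{-1}\wt L$, so by \eqref{tau} the increment of $\tau(g^{-1},W)$ over $[0,2\pi]$ is $R(\wt L)$.
\end{proof}

\subsection{The spectral term}

We use the variation formula for eta invariants (\cite[Section 2]{APS3}, \cite[Section 1.13]{Gilkey}) in its simplest instance. Let $U_t$ be any smooth family of $2\pi$-periodic Hermitian matrix functions, and let $\epsilon>0$. As long as $\pm\epsilon$ are not eigenvalues of $A_{U_t}$,
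\begin{equation}\label{variation}
\frac d{dt}\Big(\eta(A_{U_t})-\sum_{0<|\lambda|<\epsilon}\op{sgn}\lambda\Big)=-\frac1\pi\int_0^{2\pi}\op{tr}\dot U_t\,dx,
\end{equation}
where $\lambda$ runs over the eigenvalues of $A_{U_t}$. To check the constant, recall that the general formula gives the left side as minus the residue at $\nu=0$ of $\op{Tr}(\dot U_t|A_{U_t}|^{-\nu-1})$, small eigenvalues being omitted. This residue involves only $\dot U_t$ and the principal symbol. It can thus be computed with $iI\frac d{dx}$, for which the trace is $\sum_{k\neq0}|k|^{-\nu-1}\cdot\frac1{2\pi}\int_0^{2\pi}\op{tr}\dot U_t\,dx$.

\begin{lemma}\label{spectral}
$\displaystyle\eta(A_\J)=\sg(N)-\frac1\pi\int_0^{2\pi}\op{tr}V_1\,dx$.
\end{lemma}

\begin{proof}
Put $m(V)=\eta(A_V)+\frac1\pi\int_0^{2\pi}\op{tr}V\,dx$. By \eqref{variation}, $m$ is constant along any smooth family for which $\dim\op{Ker}A_V$ is constant. The kernel of $A_{\J_t}$ is $\op{Ker}(L-1)$ for all $t$. So $m(V_1)=m(V_0)$, where $V_0=IN/2\pi$.

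Now consider the family $tV_0$, $0\leq t\leq1$. On the Fourier mode $e^{-ikx}E$, the operator $A_{tV_0}$ acts by the Hermitian matrix $I(k+tN/2\pi)$. For $k\neq0$ this is invertible, by the condition on the real eigenvalues of $N$. So for $t>0$ the kernel is $\op{Ker}N$, and $m(tV_0)=m(V_0)$. For small $t$, the eigenvalues in $[-\frac12,\frac12]$ are exactly those of the mode $k=0$, and they lie in the open interval. When $t>0$, their signs add up to $\sg(N)$. Since $m(0)=0$, formula \eqref{variation} with $\epsilon=\frac12$ gives $m(V_0)=\sg(N)$.
\end{proof}

Adding Lemmas \ref{iota} and \ref{spectral} and using Lemma \ref{log}, we obtain
\[
\iota(L,\J,W)+\eta(A_\J)=\sg(N)-R(\wt L)=\rro(L).
\]
This proves Theorem \ref{eta}.\qed

\end{document}
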